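# Exact flow energy and superfluid fraction of three-dimensional Fermi gases with strong spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the energy of a moving Fermi gas with contact attraction and linear spin-orbit coupling at zero temperature. We work with the full many-body Hamiltonian and make no saddle-point approximation. We prove an inequality between the momentum and the energy of an arbitrary state. It is uniform in the volume and the ultraviolet cutoff, and its sharp constant is the effective mass of the two-body bound state (the rashbon). With a matching variational bound, it determines the flow energy of the dilute gas. For spherical coupling of strength $\lambda\to\infty$, the superfluid fraction at any fixed nonzero flow momentum tends to $(4-\sqrt2)/3\simeq0.862$, a value previously known only from mean-field theory. In linear response we prove that this value is an upper bound.

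## I. INTRODUCTION

Rashba and spherical spin-orbit couplings (SOC) bind two fermions at every scattering length [1]. Increasing the SOC therefore drives a Fermi gas from the BCS regime to a gas of these pairs, called rashbons [2,3]. Since SOC breaks Galilean invariance, no symmetry fixes the rashbon mass $m_B$ or the zero-temperature superfluid density $n_s$.

He and Huang [4] analyzed spherical SOC in mean-field theory. They found $n_s/n\to2m/m_B$ at large SOC, with the universal limit $0.862$, and interpreted this as an emergent Galilean invariance. Related mean-field results cover Rashba SOC [5,6] and the role of quantum geometry [7]. Pairing fluctuations have been included in approximate schemes [8,9]. None of these works controls the error. This is a real concern: without SOC the same saddle point gives the dimer-dimer scattering length $2a_s$ instead of $0.6a_s$ [10], even at vanishing density.

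Variational arguments bound a stiffness from above [11,12]. A lower bound must exclude every cheaper way of carrying momentum, including clusters and dressed pairs. Such bounds were obtained numerically for frustration-free flat-band models [13], and the relation between stiffness and pair mass in these models was recently proved [14,15]. Those models have exactly known ground states, whereas the present one does not.

In this paper we obtain the sharp lower bound for the continuum gas with any linear SOC that binds a pair. Let $e(n,\mathbf p)$ be the lowest energy per particle at density $n$ and momentum $\mathbf p$ per particle. Let $W$ be the inverse mass tensor of one rashbon. We show that for every $\delta>0$ there are $n_\delta,p_\delta>0$ such that

$$
(1-\delta)\,\mathbf p\cdot W\mathbf p-Cn\;\le\; e(n,\mathbf p)-e(n,0)\;\le\;(1+\delta)\,\mathbf p\cdot W\mathbf p \tag{1}
$$

for $n\le n_\delta$ and $|\mathbf p|\le p_\delta$. The constant $C$ does not depend on $\delta$.

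Section II defines the model, and Sec. III gives $W$. In Sec. IV we derive estimates that hold in every many-body state. Section V proves Eq. (1) and applies it to the superfluid density and the spin susceptibility. Section VI is a summary.

## II. MODEL AND FLOW ENERGY

We set $\hbar=m=1$ and use a periodic cube of volume $V=L^3$. The Hamiltonian is

$$
H=\sum_{\mathbf k}c_{\mathbf k}^\dagger\Big(\frac{k^2}{2}+\eta k^4+\sum_{ij}\lambda_{ij}k_i\sigma_j\Big)c_{\mathbf k}
-U\int d^3x\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow . \tag{2}
$$

Spherical SOC is $\lambda_{ij}=\lambda\delta_{ij}$, and Rashba SOC is $\mathrm{diag}(\lambda,\lambda,0)$. The term with $0<\eta\le1$ is an ultraviolet regulator that makes the contact interaction well defined. It is removed at the end.

We specify the attraction by the pair energy $-E_B$. We require $E_B>\lambda_{\max}^2$, where $\lambda_{\max}$ is the largest singular value of $\lambda_{ij}$. Define

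$$
\omega_{\mathbf k}=\frac{k^2}{2}+\eta k^4+\sum_{ij}\lambda_{ij}k_i\sigma_j+\frac{E_B}{2},\qquad
\phi=\frac1{2\omega},\qquad
\frac1U=\frac1{2V}\sum_{\mathbf k}\mathrm{tr}\,\phi . \tag{3}
$$

The last relation is the bound-state equation. For $L\to\infty$ and $\eta\to0$ it gives the zero-range model with $1/(4\pi a_s)=\int_{\mathbf k}(k^{-2}-\frac12\mathrm{tr}\,\phi)$, where $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

We choose the unit of length so that $(\lambda_{ij},E_B)$ lies in a fixed compact subset of the allowed region. Then $\omega\ge c(1+k^2+\eta k^4)$. Constants are uniform on this set, and they never depend on the state, on $\eta$, or on $L\ge L_0$.

A state is any density matrix on Fock space with finite kinetic energy, represented by a purifying vector $\Psi$. Its mean particle number and momentum are $N$ and $\mathbf P$. We write

$$
Q=\langle H\rangle+\tfrac12NE_B . \tag{4}
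$$

Averaging over translations preserves $N$, $\mathbf P$ and $Q$, so we take all states translation invariant.

We define $e(n,\mathbf p)$ by minimizing $\liminf\langle H\rangle/N$ over sequences with $L\to\infty$, $N/V\to n$ and $\mathbf P/N\to\mathbf p$, and then taking the lower limit $\eta\to0$. Twisting a paired state at rest by the pair phase $e^{2i\mathbf p\cdot\mathbf x}$ gives it momentum $N\mathbf p$. For spherical SOC, the phase-twist definition of Ref. [4] thus corresponds to

$$
e(n,\mathbf p)-e(n,0)=\frac{n_s(p)}{2n}\,p^2 . \tag{5}
$$

## III. TWO-BODY PROBLEM

In this section $\eta=0$ and $L=\infty$. Put $G_\tau=e^{-\tau\omega}$. The pair energy $-E_B+E$ at momentum $\mathbf q$ solves

$$
\int_0^\infty d\tau\int_{\mathbf k}\mathrm{tr}\big[e^{\tau E}G_\tau(\mathbf k)G_\tau(\mathbf k-\mathbf q)-G_\tau(\mathbf k)^2\big]=0 .
$$

Expanding in $\mathbf q$ gives $E\simeq\frac12\mathbf q\cdot W\mathbf q$, with

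$$
W_{ij}=\frac1{2\mathcal N}\int_{\mathbf k}\sum_{\alpha\beta}
\frac{\mathrm{Re}\,J^i_{\alpha\beta}J^j_{\beta\alpha}}{\omega_\alpha\omega_\beta(\omega_\alpha+\omega_\beta)},\qquad
\mathcal N=\int_{\mathbf k}\mathrm{tr}\,\phi^2 . \tag{6}
$$

Here $J^i=\partial\omega/\partial k_i$, and $\alpha,\beta$ label the eigenvectors of $\omega_{\mathbf k}$. The tensor $W$ is positive definite. We write $|\mathbf p|_W^2=\mathbf p\cdot W\mathbf p$.

We will need a second form of $W$. Let $\Xi=\sum_{ij} p_i\lambda_{ij}\sigma_j$, so that $\mathbf p\cdot\mathbf J=\mathbf p\cdot\mathbf k+\Xi$. The identity $\int_{\mathbf k}(\mathbf p\cdot\nabla)^2\,\mathrm{tr}\,\omega^{-1}=0$ reads

$$
\frac{\mathcal Np^2}{2}=\int_{\mathbf k}\sum_{\alpha\beta}|\mathbf p\cdot\mathbf J_{\alpha\beta}|^2\,\frac{\omega_\alpha+\omega_\beta}{8\omega_\alpha^2\omega_\beta^2}.
$$

Subtracting Eq. (6), we obtain

$$
|\mathbf p|_W^2=\frac{p^2}{2}-\frac1{\mathcal N}\int_{\mathbf k}\sum_{\alpha\beta}
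\frac{|\Xi_{\alpha\beta}|^2(\omega_\alpha-\omega_\beta)^2}{8\omega_\alpha^2\omega_\beta^2(\omega_\alpha+\omega_\beta)} . \tag{7}
$$

For spherical SOC, $W=1/m_B$. Equations (3) and (6) then reproduce the two-body results of Ref. [4]:

$$
\frac{E_B}{\lambda^2}=\mathcal J=1+\frac{(\kappa+\sqrt{\kappa^2+4})^2}{4},\qquad
\frac2{m_B}=\frac73-\frac2{\mathcal J}-\frac43\Big(\frac{\mathcal J-1}{\mathcal J}\Big)^{3/2}, \tag{8}
$$

where $\kappa=1/(\lambda a_s)$.

## IV. MANY-BODY STATES: EXACT ESTIMATES

### A. The energy as a sum of squares

For a $2\times2$ matrix function $F(\mathbf k)$, define its time reverse $F^\Theta(\mathbf k)=\sigma_yF(-\mathbf k)^*\sigma_y$. Note that $\omega^\Theta=\omega$. We introduce the fields

$$
\psi_F=F(-i\nabla)\psi,\qquad
\tilde\psi_F=F(-i\nabla)\,i\sigma_y\psi^{\dagger T}=\big(\psi^\dagger_{F^\Theta\downarrow},-\psi^\dagger_{F^\Theta\uparrow}\big)^T,\qquad
\Delta=U\psi_\downarrow\psi_\uparrow .
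$$

The pairing field $\Delta(\mathbf x)$ is an operator throughout.

For operator fields $X,Y$ we set $\langle X,Y\rangle=\int d^3x\,\langle X(\mathbf x)\Psi|Y(\mathbf x)\Psi\rangle$, summed over any spin index, with norm $\|X\|$. We also write

$$
(F,F')=\frac1V\sum_{\mathbf k}\mathrm{tr}\,F^\dagger F',\qquad
\langle F\rangle_1=\sum_{\mathbf k}\langle c^\dagger_{\mathbf k}Fc_{\mathbf k}\rangle,\qquad
[F|F']=\psi_{F\downarrow}\psi_{F'\uparrow}+\psi_{F'\downarrow}\psi_{F\uparrow}.
$$

The bracket is symmetric, and $[1|1]=2\Delta/U$. For scalar fields $X,Y$, the anticommutation relations give

$$
\langle\tilde\psi_FX,\psi_{F'}\rangle=\langle X,[F^\Theta|F']\rangle, \tag{9}
$$

$$
\langle\tilde\psi_FX,\tilde\psi_{F'}Y\rangle=(F,F')\langle X,Y\rangle-\langle\psi_{F'^\Theta}X,\psi_{F^\Theta}Y\rangle . \tag{10}
$$

In particular, $\|\psi_FX\|$ and $\|\tilde\psi_FX\|$ are at most $(F,F)^{1/2}\|X\|$.

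Now define

$$
w_F=\tilde\psi_{F\phi}\Delta,\qquad r_F=\psi_F-w_F,\qquad t_F=\psi_F\Delta .
$$

Both $r_F$ and $t_F$ annihilate a single rashbon at rest. With $M_\tau=\omega G_\tau$, Eqs. (9) and (10) give

$$
2\|r_{M_\tau}\|^2+\tfrac12\|t_{G_\tau}\|^2
=2\langle\omega^2G_\tau^2\rangle_1+\frac{d}{d\tau}\mathrm{Re}\langle\Delta,[G_\tau|G_\tau]\rangle+\tfrac12(G_\tau,G_\tau)\|\Delta\|^2 .
$$

Over $0<\tau<\infty$, the three terms on the right integrate to $\langle\omega\rangle_1$, $-2\|\Delta\|^2/U$ and $\|\Delta\|^2/U$. Hence

$$
Q=\int_0^\infty d\tau\,\Big(2\|r_{M_\tau}\|^2+\tfrac12\|t_{G_\tau}\|^2\Big)\ge0 . \tag{11}
$$

Squares of cubic fermion operators also underlie the bootstrap of Ref. [13]. The stability of point-interacting fermions without SOC is treated in Refs. [16,17]. Here Eq. (11) serves only as a tool, since it contains no explicit information about $\mathbf P$.

### B. Rigidity of the pairing field

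We write $X\approx Y$ if $\|X-Y\|\le C\sqrt Q$. This relation survives translations and left multiplication by uniformly bounded operator fields. We first show that $\Delta$ varies slowly in this sense.

The functions $\omega/(1+\omega)^2$ and $\omega/(1+\omega)^3$ can each be written both as $\int g(\tau)M_\tau d\tau$ and as $\int \tilde g(\tau)G_\tau d\tau$, with $g,\tilde g\in L^2(0,\infty)$. By Eq. (11) and the Cauchy–Schwarz inequality, $r_f\approx0$ and $t_f\approx0$ for these functions.

Choose real linear combinations $f_1,f_2$ of them with $(f_i,f_j\phi)=2\delta_{ij}$, and put

$$
a_\sigma=\psi_{f_1\sigma},\quad a^+_\sigma=\psi^\dagger_{f_1\phi,\sigma},\quad
b_\sigma=\psi_{f_2\sigma},\quad b^+_\sigma=\psi^\dagger_{f_2\phi,\sigma}.
$$

These operators are uniformly bounded. By time reversal, $\sum_{\mathbf k}f_if_j\phi$ is a multiple of the unit matrix. At equal positions we therefore have $\{a_\sigma,a^+_{\sigma'}\}=\{b_\sigma,b^+_{\sigma'}\}=\delta_{\sigma\sigma'}$, and the mixed anticommutators vanish. The estimates on $r$ and $t$ read

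$$
a_\uparrow\approx a_\downarrow^+\Delta,\qquad a_\downarrow\approx-a_\uparrow^+\Delta,\qquad a_\sigma\Delta\approx0, \tag{12}
$$

and likewise for $b$. Multiplying from the left and anticommuting gives

$$
b_\downarrow b_\uparrow\approx\Delta,\qquad a_\sigma b_{\sigma'}\approx0,\qquad \ell\equiv a^+_\downarrow a_\uparrow\approx0 . \tag{13}
$$

Let a prime on an operator denote evaluation at $\mathbf x+\mathbf y$. Define the numbers $z=\{a_\downarrow,a'^+_\downarrow\}$ and $z_\sigma=\{b_\sigma,a'^+_\downarrow\}$. Since $|z-1|\le C|\mathbf y|$, there is a $\rho>0$ such that $|z|\ge\frac12$ for $|\mathbf y|\le\rho$.

The operators $d_\sigma=b_\sigma-(z_\sigma/z)a_\downarrow$ commute with $\ell'$, and $d_\downarrow d_\uparrow\approx\Delta$ by Eq. (13). The bounded field $X=a_\downarrow d_\downarrow d_\uparrow$ therefore satisfies $X\approx a_\downarrow\Delta\approx0$. Since $\ell'$ is also bounded and $\ell'\approx0$,

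$$
0\approx[X,\ell']=z\,a'_\uparrow d_\downarrow d_\uparrow\approx z\,a'_\uparrow\Delta .
$$

Exchanging the spin labels gives $a'_\downarrow\Delta\approx0$. Replacing $\mathbf y$ by $-\mathbf y$ and translating gives $a_\sigma\Delta'\approx0$.

We can now evaluate one product in two ways, using Eq. (12):

$$
a'_\downarrow a_\uparrow\approx\{a'_\downarrow,a^+_\downarrow\}\Delta,\qquad
a'_\downarrow a_\uparrow=-a_\uparrow a'_\downarrow\approx\{a_\uparrow,a'^+_\uparrow\}\Delta' .
$$

Hermiticity and time-reversal invariance of $f_1^2\phi$ show that both anticommutators equal $z^*$. Thus $\Delta'\approx\Delta$ for $|\mathbf y|\le\rho$.

Write $\Delta_{\mathbf y}=\Delta(\cdot+\mathbf y)$ and $\Delta=V^{-1/2}\sum_{\mathbf q}e^{i\mathbf q\cdot\mathbf x}\hat\Delta_{\mathbf q}$. The triangle inequality, and separately an average over $|\mathbf y|\le\rho$, give

$$
\|\Delta_{\mathbf y}-\Delta\|\le C(1+|\mathbf y|)\sqrt Q,\qquad
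\sum_{\mathbf q}\min(q^2,1)\,\|\hat\Delta_{\mathbf q}\Psi\|^2\le CQ . \tag{14}
$$

This extends the estimates on $r$ and $t$ to all Schwartz functions $F$. Write $F=\mu f$ with $f=\omega/(1+\omega)^2$ and $\mu(\mathbf k)=\int d^3y\,\hat\mu(\mathbf y)e^{i\mathbf k\cdot\mathbf y}$. Then $\hat\mu$ decays rapidly, uniformly in $\eta$, and

$$
r_F=\int d^3y\,\hat\mu\,\big[r'_f+\tilde\psi'_{f\phi}(\Delta_{\mathbf y}-\Delta)\big],\qquad
t_F=\int d^3y\,\hat\mu\,\big[t'_f-\psi'_f(\Delta_{\mathbf y}-\Delta)\big]. \tag{15}
$$

Two further cases follow from Eq. (11), using $1=\int_0^1M_\tau d\tau+e^{-\omega}$ and $\phi=\frac12\int_0^1G_\tau d\tau+\phi e^{-\omega}$. Altogether,

$$
\|r_F\|+\|t_F\|\le C_F\sqrt Q,\qquad \|r_1\|+\|t_\phi\|\le C\sqrt Q , \tag{16}
$$

where $C_F$ is bounded by a Schwartz seminorm of $F$. Applying Eq. (10) to $\psi=w_1+r_1$, we also find

$$
\sqrt N=(\phi,\phi)^{1/2}\|\Delta\|+O(\sqrt Q). \tag{17}
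$$

### C. Fermion momentum distribution

To remove the regulator we need control of large momenta. Let $(\gamma_{\mathbf k})_{\sigma\sigma'}=\langle c^\dagger_{\mathbf k\sigma'}c_{\mathbf k\sigma}\rangle$ and $s=\gamma^{1/2}$. Consider the analytic vector function

$$
\Phi(z)=\psi_{s^{1/2-z},\downarrow}(0)\,\psi_{s^{z-1/2},\uparrow}(0)\,\Psi,\qquad 0\le\mathrm{Re}\,z\le1 .
$$

We first cut off the momenta and replace $s$ by $s+\epsilon$, and remove both modifications afterwards.

Put $\bar s=V^{-1}\sum_{\mathbf k}s$. On $\mathrm{Re}\,z=0$ the first factor has squared operator norm $\bar s_{\downarrow\downarrow}$, and the second maps $\Psi$ to a vector of squared norm at most $\bar s_{\uparrow\uparrow}$. On $\mathrm{Re}\,z=1$ the same bound follows after anticommuting the factors.

Hadamard's three-lines theorem gives $\|\Phi(\frac12)\|\le\frac12\mathrm{tr}\,\bar s$. This means $\|\Delta\|^2\le VD^2$ with $D=\frac U2\mathrm{tr}\,\bar s$. Completing the square with Eq. (3) gives

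$$
\sum_{\mathbf k}\mathrm{tr}\,(s-D\phi)\,\omega\,(s-D\phi)=\langle\omega\rangle_1-\frac{VD^2}{U}\le Q .
$$

It follows that $VD^2\le C(N+Q)$. For a real scalar function $f$, expanding $s^2$ around $D^2\phi^2$ yields

$$
\big|\langle f\rangle_1-VD^2(\phi,f\phi)\big|\le Q\sup_{\mathbf k}\|f\omega^{-1}\|+C\,(f\omega^{-3/2},f\omega^{-3/2})^{1/2}\sqrt{(N+Q)Q}. \tag{18}
$$

The term $(\phi,f\phi)$ vanishes when $f$ is odd. We use Eq. (18) in two ways.

**(A) Momentum tail.** Let $\xi(\mathbf k)$ be a smooth even cutoff with compact support, with $0\le\xi\le1$ and $\xi=1$ for $k\le K$. For a unit vector $\mathbf u$ and $K\ge1$,

$$
\big|\langle(\mathbf u\cdot\mathbf k)(1-\xi^2)\rangle_1\big|\le CK^{-1/2}\big(\sqrt{NQ}+Q\big). \tag{19}
$$

**(B) Boosts.** Shift every momentum by a fixed $\mathbf p\in(2\pi/L)\mathbb Z^3$. The interaction is unchanged. The regulator changes by $f=4\eta k^2\,\mathbf k\cdot\mathbf p+O(\eta(1+k^2))$. For this $f$, the quantities $(\phi,f\phi)$, $\sup\|f\omega^{-1}\|$ and $(f\omega^{-3/2},f\omega^{-3/2})$ are all $O(\eta^{1/2})$. The energy therefore changes by

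$$
\tfrac12Np^2+\mathbf p\cdot\mathbf P+\langle\Xi\rangle_1+O(\eta^{1/4})(N+Q). \tag{20}
$$

### D. Ground-state energy

Take the BCS state with spectrum $\mathcal E=\sqrt{\omega^2+D_0^2}$ and occupation $\gamma=\frac12(1-\omega/\mathcal E)$. Its density is $(\phi,\phi)D_0^2+O(D_0^4)$, and its Hartree–Fock energy is negative.

Let $x=(4V)^{-1}\sum_{\mathbf k}\mathrm{tr}(D_0/\mathcal E)$ be its pair amplitude. Using $-Ux^2\le-2D_0x+D_0^2/U$, we find

$$
\frac QV\le\frac1{2V}\sum_{\mathbf k}\mathrm{tr}\Big(\omega-\mathcal E+\frac{D_0^2}{2\omega}\Big)\le CD_0^4 .
$$

Together with Eq. (11), this gives, at small density,

$$
0\le e(n,0)+\tfrac12E_B\le Cn . \tag{21}
$$

## V. SUPERFLUID DENSITY

### A. Pair current

Define the pair current by $j_i=\sum_{\mathbf q}\sin q_i\,\|\hat\Delta_{\mathbf q}\Psi\|^2$. We have

$$
\Big|e^{i\mathbf q\cdot\mathbf y}-1-i\sum_iy_i\sin q_i\Big|\le C(1+y^2)\min(q^2,1).
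$$

Equations (14) and (17) therefore give

$$
\langle\Delta,\Delta_{\mathbf y}-\Delta\rangle=i\,\mathbf y\cdot\mathbf j+O\big((1+y^2)Q\big),\qquad |\mathbf j|\le C\big(\sqrt{NQ}+Q\big). \tag{22}
$$

The following gradient formula holds for Schwartz functions $F$ and $M$:

$$
\langle\psi_F,r_M\rangle=\langle\psi_{M^\dagger F},r_1\rangle+\mathbf j\cdot\big(F\phi,(\nabla M)\phi\big)+O(Q). \tag{23}
$$

To prove it, we write, as in Eq. (15),

$$
r_M=M(-i\nabla)r_1+R,\qquad R=\int d^3y\,\hat M(\mathbf y)\,\tilde\psi'_\phi\,(\Delta_{\mathbf y}-\Delta).
$$

The first part gives the first term of Eq. (23). Since $\|R\|=O(\sqrt Q)$, we may replace $\psi_F$ by $w_F$ in $\langle\psi_F,R\rangle$ at a cost $O(Q)$.

We then apply Eq. (10). Its last term is a product of $\psi'_\phi\Delta=t'_\phi-\psi'_\phi(\Delta_{\mathbf y}-\Delta)$ and $\psi_{(F\phi)^\Theta}(\Delta_{\mathbf y}-\Delta)$. Both have norm $O((1+|\mathbf y|)\sqrt Q)$, so this term contributes $O(Q)$. The remaining term is

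$$
\int d^3y\,\big(F\phi,\hat M(\mathbf y)e^{i\mathbf k\cdot\mathbf y}\phi\big)\,\langle\Delta,\Delta_{\mathbf y}-\Delta\rangle ,
$$

and Eq. (22) completes the proof.

The first term of Eq. (23) can be of order $\sqrt{NQ}$, and its value is unknown. It depends only on $M^\dagger F$, however, so we can arrange for it to cancel. We do so twice.

**(A) Current and total momentum.** Let $g=(\mathbf u\cdot\mathbf k)\xi$ and $f=g\xi$, so that $\langle f\rangle_1=\langle\psi_g,\psi_\xi\rangle$. Because $f$ is odd, Eqs. (10) and (16) give $\langle w_g,w_\xi\rangle=O(Q)$. Inserting $\psi_F=w_F+r_F$ therefore yields

$$
\langle f\rangle_1=\mathrm{Re}\langle\psi_g,r_\xi\rangle+\mathrm{Re}\langle\psi_\xi,r_g\rangle+O(Q).
$$

Fermi statistics supplies a second relation. Since $g^\Theta=-g$ and the bracket is symmetric, Eq. (9) gives $\langle w_\xi,\psi_g\rangle=-\langle w_{g\phi^{-1}},\psi_{\xi\phi}\rangle$. Hence, exactly,

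$$
2\langle f\rangle_1=\mathrm{Re}\langle\psi_g,r_\xi\rangle+\mathrm{Re}\langle\psi_{\xi\phi},r_{g\phi^{-1}}\rangle .
$$

Subtract the two relations and apply Eq. (23). Both surviving terms have $M^\dagger F=f$, so the unknown term cancels. Using $\mathrm{tr}(\phi^3\nabla\phi^{-1})=-\frac12\nabla\,\mathrm{tr}\,\phi^2$, we obtain

$$
\langle f\rangle_1=-\frac{1}{2V}\sum_{\mathbf k}f\;\mathbf j\cdot\nabla\,\mathrm{tr}\,\phi^2+O(Q).
$$

Now $-\int_{\mathbf k}(\mathbf u\cdot\mathbf k)\nabla\,\mathrm{tr}\,\phi^2=\mathcal N\mathbf u$, and the integral converges absolutely. Given $\delta$, we first choose $K$ large, and then $\eta$ and $1/L$ small. Equations (19) and (22) give

$$
\big|\mathbf P-\tfrac12\mathcal N\,\mathbf j\big|\le\delta\sqrt{NQ}+C_\delta Q . \tag{24}
$$

**(B) Sharp bound on the current.** Let $Z_\tau(\mathbf k)$ be smooth and compactly supported in $\mathbf k$, and supported in a compact interval of $\tau>0$. Suppose that

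$$
\int d\tau\,G_\tau Z_\tau=0\quad\text{for every }\mathbf k. \tag{25}
$$

Set $F=Z_\tau\phi^{-1}$ and $M=M_\tau$ in Eq. (23), and integrate over $\tau$. The unknown term vanishes by Eq. (25). On the left we use $\|\psi_F\|\le(Z_\tau,Z_\tau)^{1/2}\|\Delta\|+O(\sqrt Q)$ and Eq. (11). This gives

$$
\Big|\int d\tau\,\big(Z_\tau,(\mathbf j\cdot\nabla M_\tau)\phi\big)\Big|
\le\Big[\int d\tau\,(Z_\tau,Z_\tau)\Big]^{1/2}\|\Delta\|\sqrt{Q/2}+C_ZQ . \tag{26}
$$

The best choice of $Z$ is the projection $B^{\mathbf u}_\tau$ of $(\mathbf u\cdot\nabla M_\tau)\phi$ onto the constraint (25). It is

$$
(B^{\mathbf u}_\tau)_{\alpha\beta}=\frac{\mathbf u\cdot\mathbf J_{\alpha\beta}}{\omega_\alpha-\omega_\beta}
\Big[\frac{\omega_\alpha e^{-\tau\omega_\alpha}}{\omega_\alpha+\omega_\beta}-\frac{e^{-\tau\omega_\beta}}2\Big],
$$

extended by continuity to $\omega_\alpha=\omega_\beta$. Indeed, this expression satisfies Eq. (25) and differs from $(\mathbf u\cdot\nabla M_\tau)\phi$ by a term $G_\tau X_0(\mathbf k)$. It is smooth in $\mathbf k$, since $X_0=2\omega\int d\tau\,G_\tau(\mathbf u\cdot\nabla M_\tau)\phi$ up to sign.

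The square of the bracket integrates to $(\omega_\alpha-\omega_\beta)^2/[8\omega_\beta(\omega_\alpha+\omega_\beta)^2]$. Symmetrizing in $\alpha$ and $\beta$ and comparing with Eq. (6), we find for $\eta=0$ and $L=\infty$

$$
\mathrm{Re}\int_0^\infty d\tau\,(B^{\mathbf u}_\tau,B^{\mathbf v}_\tau)=\frac{\mathcal N}{8}\,\mathbf u\cdot W\mathbf v . \tag{27}
$$

The two-body mass has thus appeared in an inequality valid for any particle number.

To meet the support conditions, take $Z_\tau=\xi\,(B^{\mathbf u}_\tau-G_\tau X_T)$ for $1/T\le\tau\le T$, and zero otherwise. Here

$$
X_T=\Big(\int_{1/T}^TG_\tau^2\,d\tau\Big)^{-1}\int_{1/T}^TG_\tau B^{\mathbf u}_\tau\,d\tau .
$$

Then Eq. (25) holds exactly, and $X_T\to0$ uniformly on the support of $\xi$ as $T\to\infty$.

We choose $K$ large, then $T$ large, and then $\eta$ and $1/L$ small. The coefficients in Eq. (26) are then arbitrarily close to those given by Eq. (27), uniformly in $\mathbf u$. Taking $\mathbf u=\mathbf j/|\mathbf j|$ and using Eq. (17), we arrive at

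$$
\tfrac12\mathcal N\,|\mathbf j|_W\le(1+\delta)\sqrt{NQ}+C_\delta Q . \tag{28}
$$

### B. Lower bound on the flow energy

Equations (24) and (28), with $\delta$ redefined, give our central inequality. **For every $\delta>0$ there is a constant $C_\delta$ such that, for all sufficiently small $\eta$ and sufficiently large $L$, every state satisfies**

$$
\boxed{\;|\mathbf P|_W\le(1+\delta)\sqrt{NQ}+C_\delta\,Q\;} \tag{29}
$$

There is no restriction on the density or on the structure of the state.

Let $\mathbf p=\mathbf P/N$, and use Eq. (29) with $\delta/4$ in place of $\delta$. If $Q/N<(1-\delta)|\mathbf p|_W^2$, then

$$
1\le(1+\delta/4)\sqrt{1-\delta}+C_{\delta/4}|\mathbf p|_W .
$$

This is impossible for small $|\mathbf p|$. Therefore

$$
\langle H\rangle\ge-\tfrac12NE_B+(1-\delta)\,\frac{\mathbf P\cdot W\mathbf P}{N}\qquad\text{for }|\mathbf P|\le p_\delta N . \tag{30}
$$

At $\delta=0$ the right side is the energy of $N/2$ free rashbons sharing the momentum equally. Combining Eq. (30) with Eq. (21) proves the lower bound in Eq. (1).

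### C. Upper bound on the flow energy

We start from a minimizing sequence for $e(n,0)$, so that the resulting bound stays valid as $\mathbf p\to0$. By mixing each state with its time reverse, we make it time-reversal invariant. Then $\mathbf P=0$, and $Q\le CnN$ by Eq. (21).

We apply the one-body rotation $c_{\mathbf k}\to e^{i\Lambda(\mathbf k)}c_{\mathbf k}$, with

$$
\Lambda=i\,\xi\,\frac{[\omega,\Xi]}{(\mathrm{tr}\,\omega)^2},
$$

and then boost by lattice momenta converging to $\mathbf p$. The generator $\Lambda$ is Hermitian, linear in $\mathbf p$, and satisfies $\Lambda^\Theta=\Lambda$. The rotation conserves $N$ and $\mathbf P$.

With $F=e^{i\Lambda}-1$, the pairing field becomes $\Delta+U\Pi$, where $\Pi=[F|1]+\frac12[F|F]$. We drop the negative energy term $-U\|\Pi\|^2$ and use Eq. (20). Up to a term that vanishes with $\eta$, the energy rises by at most

$$
\tfrac12Np^2+\big\langle e^{-i\Lambda}(\omega+\Xi)e^{i\Lambda}-\omega\big\rangle_1-2\,\mathrm{Re}\langle\Delta,\Pi\rangle . \tag{31}
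$$

The terms linear in $\mathbf p$ are odd under time reversal and vanish. For the higher orders, Eqs. (9), (10) and (16) give

$$
\langle F_1\rangle_1=(\phi,F_1\phi)\|\Delta\|^2+O(\sqrt n\,N),\qquad
\langle\Delta,[F_1^\Theta|F_2]\rangle=(F_1,F_2\phi)\|\Delta\|^2+O(\sqrt n\,N).
$$

Here $F_1$ is Schwartz, and $F_2$ is Schwartz or equal to $1$.

In the limits $L\to\infty$ and $\eta\to0$, the last two terms of Eq. (31), divided by $N$, are therefore

$$
\frac1{\mathcal N}\int_{\mathbf k}\mathrm{tr}\Big(i[\Xi,\Lambda]\phi^2-\tfrac12[\Lambda,[\Lambda,\omega]]\phi^2+2\Lambda^2\phi\Big)+O_K\big(\sqrt n\,p^2+p^3\big).
$$

In the eigenbasis of $\omega$, with $X=\Lambda\phi+\phi\Lambda$, the trace equals

$$
\sum_{\alpha\beta}\Big[i\,\Xi_{\beta\alpha}X_{\alpha\beta}(\phi_\beta-\phi_\alpha)+\frac{\omega_\alpha+\omega_\beta}{2}|X_{\alpha\beta}|^2\Big]
=-(2\xi-\xi^2)\sum_{\alpha\beta}\frac{|\Xi_{\alpha\beta}|^2(\omega_\alpha-\omega_\beta)^2}{8\omega_\alpha^2\omega_\beta^2(\omega_\alpha+\omega_\beta)} .
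$$

For $K\to\infty$, this is the integrand in Eq. (7). Choosing $K$ large, and then $n$ and $p$ small, proves the upper bound in Eq. (1).

### D. Analytical results for large SOC

For spherical SOC we restore $\lambda$ by scaling. With $\kappa$ in any compact set, Eqs. (1) and (5) give

$$
(1-\delta)\frac{2m}{m_B}-\frac{Cn}{\lambda p^2}\;\le\;\frac{n_s(p)}{n}\;\le\;(1+\delta)\frac{2m}{m_B} \tag{32}
$$

for $n\le n_\delta\lambda^3$ and $0<p\le p_\delta\lambda$. The two bounds meet in the window $(n/\lambda)^{1/2}\ll p\ll\lambda$, which contains $p\sim k_F$ when $\lambda\gg k_F$.

Now let $\lambda\to\infty$ at fixed $n$, $a_s\ne0$ and $p\neq0$. Then $\kappa\to0$ and $\mathcal J\to2$, and Eq. (8) gives

$$
\boxed{\;\lim_{\lambda\to\infty}\frac{n_s(p)}{n}=\frac{4-\sqrt2}{3}\simeq0.862\;} \tag{33}
$$

The limiting flow energy is exactly quadratic at every $p$, as Galilean invariance with a renormalized mass would require.

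The upper bound in Eq. (32) is uniform as $p\to0$. The linear-response superfluid fraction is therefore at most $0.862+o(1)$ at large SOC.

For Rashba SOC, or any other linear SOC with a bound pair, Eq. (1) gives the superfluid density tensor $2nW$ in the corresponding window.

### E. Spin susceptibility

Let $e_Z(n,\mathbf h)$ be the lowest energy per particle at zero total momentum when a Zeeman term $\mathbf h\cdot\boldsymbol\sigma$ is added. For spherical SOC, applying Eq. (20) in both directions gives

$$
e(n,\mathbf p)=\tfrac12p^2+e_Z(n,\lambda\mathbf p).
$$

Define $\chi$ by $e_Z(n,\mathbf h)-e_Z(n,0)=-\chi h^2/(2n)$ at $h=\lambda p$. Then the relation $\chi=(n-n_s)/\lambda^2$, found in mean-field theory in Ref. [4], is exact. In the limit (33),

$$
\frac{\lambda^2\chi}{n}\to\frac{\sqrt2-1}{3}\simeq0.138 .
$$

## VI. SUMMARY

We have shown that the flow energy of a dilute spin-orbit-coupled Fermi gas is fixed by the mass of a single rashbon. The inequality (29) holds for all many-body states, uniformly in the volume and the cutoff. It shows that no clustering or dressing of the pairs can lower this energy at leading order. The large-SOC superfluid fraction and spin susceptibility predicted in Ref. [4] are therefore exact at any fixed flow momentum.

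Our lower bound does not reach $p\lesssim(n/\lambda)^{1/2}$, where the interaction energy of the rashbons is comparable to the flow energy. If $p\to0$ is taken before $\lambda\to\infty$, we have proved only the upper bound. We have not established off-diagonal long-range order or computed the exact rashbon-rashbon scattering length, and the proof uses neither.

## References

[1] J. P. Vyasanakere and V. B. Shenoy, Phys. Rev. B **83**, 094515 (2011).

[2] J. P. Vyasanakere, S. Zhang, and V. B. Shenoy, Phys. Rev. B **84**, 014512 (2011).

[3] J. P. Vyasanakere and V. B. Shenoy, arXiv:1201.5332.

[4] L. He and X.-G. Huang, arXiv:1202.1492.

[5] L. He and X.-G. Huang, arXiv:1109.5577; arXiv:1207.2810.

[6] K. Zhou and Z. Zhang, Phys. Rev. Lett. **108**, 025301 (2012).

[7] M. Iskin, arXiv:1711.07262; arXiv:1801.09388.

[8] V. B. Shenoy and J. P. Vyasanakere, arXiv:1504.06022.

[9] Y. Okajima, K. Takemoto, S. Iwasaki, and Y. Ohashi, arXiv:2611.23121.

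[10] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[11] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[12] T. Hazra, N. Verma, and M. Randeria, Phys. Rev. X **9**, 031049 (2019).

[13] Q. Gao, Z. Han, and E. Khalaf, arXiv:2506.18969.

[14] J. Herzog-Arbeitman, E. Khalaf, and Z. Han, arXiv:2608.27446.

[15] Z. Wu, M.-r. Li, and H. Yao, arXiv:2608.26245.

[16] T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).

[17] *Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions*, arXiv:2612.22150.
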